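\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}

\begin{document}

\title{Non-Gibbsianness of Mat\'ern thinnings and of random sequential adsorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that standard thinnings of independent fields, on the lattice and in the continuum, have no Gibbsian description. The Bernoulli field on $\Z^d$, thinned to its isolated sites, is known to be Gibbsian for densities $p$ near $0$ and near $1$. We prove that it is non-Gibbsian whenever $C\log d/d\le p\le 1-C/\sqrt d$. In the continuum we prove non-Gibbsianness at all large intensities for Mat\'ern's type~I process in high dimensions, and for the Poisson process with its isolated points removed in dimensions $d\ge3$. We also prove it for random sequential adsorption of discs and of spheres, at all large times and in the jammed state. As a complement, the Bernoulli field with its isolated sites removed is shown to be almost Gibbsian for every $p$ and $d$.
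\end{abstract}

\smallskip
\noindent{\bf AMS subject classification:} primary: 60G55, 60K35; secondary: 60D05, 82B20, 82B21

\bigskip
{\em Keywords: Gibbsianness, Mat\'ern process, random sequential adsorption, local thinning, hidden phase transition, Peierls argument}

\section{Introduction}

There are two classical ways to produce random particles that keep a minimal distance. One can prescribe a Hamiltonian with a hard core and pass to its Gibbs measures. Or one can start from independent particles and delete some of them. The second approach goes back to Mat\'ern~\cite{Ma}. In his type~I process, every point of a Poisson process that has a neighbor within unit distance is deleted. In his type~III process the points arrive one by one, and a point is kept if it has no neighbor among those kept before. This is the {\em random sequential adsorption} (RSA) of the physics literature~\cite{Wi,Ev,Pe}.

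Widom~\cite{Wi} observed that RSA differs from the equilibrium hard-sphere gas. This leaves open whether such processes are equilibrium states for some other, possibly many-body, interaction. A necessary condition is {\em quasilocality}: the conditional law in a window, given everything outside, should depend only weakly on remote particles. It is known from the study of renormalization maps that local transformations can destroy this property~\cite{Is,EFS}. The usual mechanism is a hidden phase transition, that is, long-range order in the original system (the first layer) when it is conditioned on a special image configuration (the second layer).

Jahnel and K\"ulske~\cite{JK} showed that this can happen to an independent field. They removed the isolated occupied sites from the Bernoulli field on $\Z^d$, and proved that the result is non-Gibbsian for large density $p$ and Gibbsian for small $p$. Trees are treated in~\cite{HKS} and the line in~\cite{KS}. The paper~\cite{JK} raises two further problems. One concerns the complementary map, which keeps only the isolated sites and is the lattice version of Mat\'ern's type~I thinning. The other concerns thinnings of Poisson processes. For the first problem, Engler, Jahnel and K\"ulske~\cite{EJK} proved Gibbsianness for $p$ near $0$ and for $p$ near $1$, leaving the intermediate range open. In the continuum, loss of quasilocality is known for the time-evolved Widom--Rowlinson model~\cite{JK17}, but we know of no such result for Mat\'ern processes or for RSA.

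The method of~\cite{JK}, which conditions on the empty configuration, meets an obstacle in both problems. For the complementary map it leads to a field conditioned to have no isolated sites, which has no evident competing phases. For the removal of isolated Poisson points it leads to the hard-sphere gas, whose phase transition is unproved in every Euclidean dimension, see~\cite{BMP}.

\subsubsection*{Informal result: The classical thinnings are not Gibbsian}

We answer both questions. In high dimensions the lattice Mat\'ern thinning is non-Gibbsian for all densities outside small neighborhoods of $0$ and $1$. So the Gibbs property is lost and then regained as $p$ increases. In the continuum, quasilocality fails at high intensity for Mat\'ern's type~I process in high dimensions, and for the removal of isolated points in $d\ge3$. It also fails for RSA in the physical dimensions two and three, including the jammed state.

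Our bad configurations are far from empty. For the first three results we use retained points as walls, which confine the hidden particles to a graph of our choice. Conditioning on a pattern that leaves a convenient sublattice is an old device~\cite{Is,EFS}. The new ingredients are a graph on which the absence of isolated vertices creates long-range order, and a way to carve it out of Euclidean space with balls whose centers obey the hard core. For RSA the hidden variables are the arrival times. If the particles form a cubic lattice and almost touch, then the times order antiferromagnetically.

Finally, we ask how exceptional the bad configurations are. For the map of~\cite{JK} we show that they form a null set at every density.

Section~\ref{Sec_Setting} contains the definitions and theorems, and Section~\ref{Sec_Proofs} the proofs.

\section{Setting and main results}\label{Sec_Setting}

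We identify configurations with sets of occupied points. Let $\xi$ be a random configuration in $\Z^d$ or $\R^d$. We call $\xi$ {\em quasilocal} if, for every bounded Borel set $W$ and every event $\cA$ determined by $\xi\cap W$, the function
$$
f=\P(\cA\mid \xi\sm W)
$$
is, up to null sets, a uniform limit of functions that depend on $\xi\sm W$ in a bounded region only. Otherwise we call $\xi$ {\em non-Gibbsian}. This notion does not depend on versions of conditional probabilities. On the lattice, a non-Gibbsian field has no specification that is continuous in the product topology. In the continuum, a non-Gibbsian hard-core process is not a Gibbs measure for any uniformly absolutely summable many-body potential.

We start with the i.i.d.~Bernoulli field of density $p$ on $\Z^d$. An occupied site is {\em isolated} if its $2d$ neighbors are vacant.

\begin{thm}[Lattice Mat\'ern thinning]\label{thm_lattice}
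There is an absolute constant $C$ such that the set of isolated occupied sites is non-Gibbsian whenever
$$
\frac{C\log d}{d}\le p\le 1-\frac{C}{\sqrt d}.
$$
\end{thm}

In particular, every $p\in(0,1)$ is non-Gibbsian in high enough dimension. Together with~\cite{EJK}, the theorem shows that for large $d$ there are at least two transitions in $p$.

Next, let $\Phi$ be a Poisson process of intensity $z$ on $\R^d$. Two points are {\em neighbors} if their distance is less than $1$. Mat\'ern's type~I process consists of the points of $\Phi$ that have no neighbor in $\Phi$.

\begin{thm}[Mat\'ern's type I process]\label{thm_matern}
There is $d_0$ such that, for $d\ge d_0$ and all $z\ge z_0(d)$, Mat\'ern's type~I process on $\R^d$ is non-Gibbsian.
\end{thm}

The complementary process is the continuum counterpart of the field in~\cite{JK}. It differs from $\Phi$ only by a fraction of the points that is exponentially small in $z$.

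\begin{thm}[Removal of isolated points]\label{thm_noniso}
For $d\ge3$ and all $z\ge z_1(d)$, the set of points of $\Phi$ that have a neighbor in $\Phi$ is non-Gibbsian.
\end{thm}

To define RSA up to time $T\in(0,\infty]$, let proposals arrive as a Poisson process of unit intensity on $\R^d\times[0,T)$. A proposal is accepted if it has no neighbor that was accepted earlier. This rule is almost surely well defined~\cite{Pe}. The process records the accepted positions and forgets the times. For $T<\infty$ it is Mat\'ern's type~III process with $z=T$, and for $T=\infty$ it is the jammed packing.

\begin{thm}[Random sequential adsorption]\label{thm_rsa}
Let $d\in\{2,3\}$. There is $T_0<\infty$ such that RSA on $\R^d$ is non-Gibbsian for every $T\in[T_0,\infty]$.
\end{thm}

In all four theorems the dependence on remote regions occurs near one fixed configuration of bounded density. It is not caused by an accumulation of particles.

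For our last result, let $\xi$ be the set of non-isolated occupied sites of the Bernoulli field. A configuration $\zeta$ is {\em good} if the following holds for every finite $W$ and every event $\cA$ in $W$. As $\Delta\uparrow\Z^d$, the probabilities $\P(\cA\mid\xi=\zeta'\text{ on }\Delta'\sm W)$ converge, uniformly over finite $\Delta'\supset\Delta$ and over all $\zeta'$ that agree with $\zeta$ on $\Delta\sm W$ and make the conditioning possible. The field is {\em almost Gibbsian} if almost every configuration is good.

\begin{thm}[Almost Gibbsianness]\label{thm_almost}
For every $d\ge1$ and $p\in(0,1)$, the Bernoulli field with its isolated sites removed is almost Gibbsian.
\end{thm}

The dimensions required in Theorems~\ref{thm_lattice} and~\ref{thm_matern} are large, and we do not decide what happens there for $d=2,3$. We also leave open Theorem~\ref{thm_noniso} in the plane, and Mat\'ern's type~II process.

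\section{Proofs}\label{Sec_Proofs}

Each non-Gibbsianness proof exhibits two conditionings that look the same in a large ball and select different phases of the first layer. We write $B(x,R)$ for open Euclidean balls, $B_R=B(0,R)$, and $c,C$ for positive constants that may change from line to line.

\begin{lem}\label{lem_crit}
Fix $W$, $\cA$ and numbers $\alpha<\beta$. Suppose that for arbitrarily large $R$ there are two events of positive probability, determined by $\xi\sm W$, such that
\begin{itemize}
\item $f\le\alpha$ almost surely on one of them, and $f\ge\beta$ almost surely on the other;
\item the two conditional laws of $(\xi\sm W)\cap B_R$ given these events have the same null sets.
\end{itemize}
Then $\xi$ is non-Gibbsian.
\end{lem}
\begin{proof}
Suppose that $g$ is a function of $(\xi\sm W)\cap B_R$ with $|f-g|<(\beta-\alpha)/2$ almost surely. Then $g<(\alpha+\beta)/2$ almost surely under one law and $g>(\alpha+\beta)/2$ almost surely under the other, which is impossible.
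\end{proof}

We will also use a standard count. For $d\ge2$, at most $C^\ell$ finite sets $\Omega\subset\Z^d$ contain a given site, are connected, have connected complement and have $\ell$ boundary edges.

\subsection{Proof of Theorem~\ref{thm_lattice}: The lattice Mat\'ern thinning}

\subsubsection{A phase transition caused by the absence of isolated vertices}

The following model serves both the lattice and the continuum. Let $0<r\le p<1$ and $q=1-p$. The vertices of a finite graph $G$ are independently {\em vacant}, {\em single} or {\em multiple}, with probabilities $q$, $r$ and $p-r$. A vertex is {\em isolated} if it is single and all its neighbors are vacant. For a marked vertex $w_0$, put
$$
f(G)=\P(w_0\text{ is isolated}\mid\text{no other vertex is isolated}).
$$
The Bernoulli field is the case $r=p$.

\begin{prop}\label{prop_graph}
There is an absolute constant $C_0$ with the following property. Let $n$ be a multiple of $5$ with
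\begin{equation}\label{eq_cond}
rqn\ge C_0\log n\qquad\text{and}\qquad rq^2n\ge C_0 .
\end{equation}
Then there are finite induced subgraphs $G_L^\pm$ of $\Z^{2n+2}$, $L\ge1$, with a common marked vertex $w_0$, such that
$$
f(G_L^+)\ge rq/5\qquad\text{and}\qquad f(G_L^-)\le rq/100 .
$$
On any bounded set, $G_L^+$ and $G_L^-$ coincide for all large $L$.
\end{prop}

\begin{proof}
{\em Step 1: The graphs.} Split $\{1,\dots,n\}$ into groups $J_0,\dots,J_4$ of equal size. Color the edges of $\Z^2$ with $1,\dots,4$ so that the four edges at each vertex have different colors. To each $a\in\Z^2$ attach a {\em block} of $2n$ {\em variables} $(a,\sigma,i)$, where $\sigma=\pm$ is the {\em side}. We join the following pairs of variables by paths of length two, whose middle vertices we call {\em checks}:
\begin{itemize}
\item $(a,+,i)$ and $(a,-,j)$, for all $i,j$;
\item $(a,\sigma,i)$ and $(a',\sigma,i)$, if $aa'$ is an edge of color $k$ and $i\in J_k$.
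\end{itemize}
Pairs of the second kind are {\em links}. Each variable is in at most one link, and those with $i\in J_0$ are in none. Fix $i_0\in J_0$, and attach a pendant vertex $w_0$ to $u_0=(0,+,i_0)$.

Let $e_{\sigma,i}$ be the unit vectors of $\Z^{2n}$. Place the variables at $(2a,e_{\sigma,i})$, the checks at $(2a,e_{+,i}+e_{-,j})$ and $(a+a',e_{\sigma,i})$, and $w_0$ at $(0,2e_{+,i_0})$. This realizes the graph as an induced subgraph of $\Z^2\times\Z^{2n}$.

The graph $G_L^\pm$ consists of $w_0$, the blocks in the box $[-L,L]^2$, the checks between their variables, and some boundary checks. Namely, for each edge $aa'$ with $a$ in the box and $a'$ outside, we keep the checks of the links across $aa'$ that lie on side $\pm(-1)^{|a'|_1}$. Accordingly, we declare that in a block $a'$ outside the box this side is entirely vacant and the other side has no vacancy.

Let $\nu=\nu^\pm$ be the model on $G_L^\pm\sm\{w_0\}$, conditioned to have no isolated vertex.

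\medskip\noindent
{\em Step 2: Summing out the checks.} Let $X$ be the set of vacant variables in the box, and $\kappa=q/p$. A check whose neighbors are all vacant must not be single. Let $e(X)$ be the number of these checks. All other checks are never isolated. Hence $\nu(X)$ is proportional to
$$
w(X)=\kappa^{|X|}(1-r)^{e(X)}\,\Xi(X),
$$
where $\Xi(X)$ is the probability, given $X$ and with independent checks, that no variable outside $X$ is isolated. The first two factors describe an antiferromagnet, as in the classical decoration transformation~\cite{Fi}.

The factor $\Xi$ is harmless. The event that a given variable outside $X$ is not isolated is increasing, and has probability at least $1-q^n$. By~\eqref{eq_cond} we have $(1-q^n)^{2n}\ge1/2$. For a set $\mathcal B$ of blocks, let $\Xi^{\mathcal B}$ be defined like $\Xi$, but ignoring the variables in $\mathcal B$. It does not depend on the part of $X$ in $\mathcal B$. Harris' inequality gives
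\begin{equation}\label{eq_harris}
2^{-|\mathcal B|}\,\Xi^{\mathcal B}\le\Xi\le\Xi^{\mathcal B}.
\end{equation}

\medskip\noindent
{\em Step 3: A single block.} Let $x^\sigma$ be the number of vacancies on side $\sigma$ of a block. The block {\em leans to} $\sigma$ if $x^\sigma\ge x^{-\sigma}$, and is {\em $\sigma$-pure} if $x^{-\sigma}=0$. Fix the other blocks and ignore $\Xi$. Then the weight of a configuration of the block is $(1-r)^{x^+x^-}\prod_{u\text{ vacant}}\kappa_u$. Here $\kappa_u\le\kappa$, with equality for variables that are in no link. With $h=\log(1+\kappa)\ge q$, the $\sigma$-pure configurations have total weight $Z^\sigma\ge e^{nh/5}$. We claim that
\begin{equation}\label{eq_pure}
\text{weight}(\text{leans to $\sigma$ but is not $\sigma$-pure})\le n^{-2}Z^\sigma .
\end{equation}
Put $x_0=qn/200$. Since $\kappa\le n$, the configurations with $x^\sigma\ge x_0$ contribute at most
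$$
Z^\sigma\bigl((1+\kappa e^{-rx_0})^n-1\bigr)\le n^{-2}Z^\sigma/2 .
$$
In the remaining ones, both sides have fewer than $x_0$ vacancies. Take $\theta=h/(40\kappa)\le1$. Then $\log(1/\theta)\le\log40+h$, and so
$$
\sum_{x\le x_0}\binom nx\kappa^x\le\theta^{-x_0}(1+\kappa\theta)^n\le e^{nh/20}.
$$
These configurations therefore contribute at most $e^{nh/10}\le e^{-qn/10}Z^\sigma\le n^{-2}Z^\sigma/2$. This proves~\eqref{eq_pure}.

\medskip\noindent
{\em Step 4: The Peierls estimate.} Let $s_a=+$ if block $a$ leans to $+$, and $s_a=-$ otherwise. We show that
\begin{equation}\label{eq_peierls}
\nu^\pm(s_0\ne\pm)\le10^{-3}.
\end{equation}
Consider $\nu^+$; the other case is the same. If $s_0=-$, then there is a connected set $\Omega\ni0$ in the box, with connected complement, such that $(-1)^{|a|_1}s_a$ equals $-$ at the inner ends and $+$ at the outer ends of its set $\gamma$ of boundary edges. Fix $\Omega$. This prescribes a side for every end of an edge of $\gamma$, and the two ends of an edge receive the same side. Let $\mathcal B$ be the set of these ends in the box, so $|\mathcal B|\le2|\gamma|$. Let $E_\gamma$ be the event that all blocks of $\mathcal B$ lean to their prescribed sides.

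Define $w_\gamma$ like $w$, but with $\Xi^{\mathcal B}$ in place of $\Xi$ and without the links across $\gamma$. This weight is invariant under the exchange of the two sides in all blocks of $\Omega$. Let $\tilde\nu$ be the probability measure proportional to $w_\gamma$ on $E_\gamma$. Let $m_{aa'}$ be the number of links across $aa'$ with both ends vacant. If all blocks of $\mathcal B$ are pure on their prescribed sides, then after the exchange all $m_{aa'}$ with $aa'\in\gamma$ vanish. We use the exchanged configurations to bound the partition function from below. With~\eqref{eq_harris} this gives
$$
\nu(E_\gamma)\le4^{|\gamma|}\,
\frac{\tilde\nu\bigl(\prod_{aa'\in\gamma}(1-r)^{m_{aa'}}\bigr)}{\tilde\nu(\text{all blocks of $\mathcal B$ are pure on their prescribed sides})}.
$$
By~\eqref{eq_pure}, each block of $\mathcal B$ is pure with $\tilde\nu$-probability at least $1-n^{-2}$, given all other blocks. So the denominator is at least $4^{-|\gamma|}$.

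For the numerator, choose at least $|\gamma|/4$ edges of $\gamma$ of one color. They are disjoint. For such an edge $aa'$, condition on all other blocks and on the purity of $a$ and $a'$. Then the ends of the $n/5$ links across $aa'$ on the prescribed side are independently vacant with probability $q$, or with probability $1$ outside the box. Hence the conditional expectation of $(1-r)^{m_{aa'}}$ given the other blocks is at most
$$
\delta=(1-rq^2)^{n/5}+2n^{-2}.
$$
Treating the chosen edges one after another, we get $\nu(E_\gamma)\le(16\,\delta^{1/4})^{|\gamma|}$. By~\eqref{eq_cond}, $\delta$ is as small as we wish if $C_0$ is large. Summing over $\Omega$ proves~\eqref{eq_peierls}.

\medskip\noindent
{\em Step 5: The marked vertex.} Condition on all blocks except block $0$. By~\eqref{eq_harris}, the law of block $0$ is within a factor $2$ of the law in Step~3. Thus, given that it is $+$-pure, $u_0$ is vacant with probability between $q/2$ and $2q$. For each $\sigma$, the block leans to $\sigma$ without being $\sigma$-pure with probability at most $2n^{-2}$. With~\eqref{eq_peierls} we obtain
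$$
\nu^+(u_0\text{ vacant})\ge0.49\,q,\qquad
\nu^-(u_0\text{ vacant})\le0.002\,q+4n^{-2}\le0.003\,q .
$$
Let $Z$ be the probability of the conditioning that defines $\nu$, and $Z'$ that of the conditioning that defines $f(G_L^\pm)$. Adding $w_0$ only relaxes the constraint at $u_0$, so Harris' inequality gives $Z\le Z'\le Z/(1-q^n)\le2Z$. Finally, $f(G_L^\pm)=r\,\nu^\pm(u_0\text{ vacant})\,Z/Z'$.
\end{proof}

\subsubsection{Carving out the graph with isolated sites}

\begin{proof}[Proof of Theorem~\ref{thm_lattice}]
Take $r=p$ and $n=5\lfloor(d-4)/10\rfloor$. If $C$ is large, then~\eqref{eq_cond} holds. Regard $S=G_L^\pm$ as a subset of $\Z^{d-2}\times\{0\}\subset\Z^{d-1}$. Let $Y_S\subset\Z^{d-1}\times\Z$ consist of one point above or below each $y\in\Z^{d-1}$, namely
$$
\bigl(y,(-1)^{|y|_1}\bigr)\ \text{ if }y\notin S,\qquad \bigl(y,2(-1)^{|y|_1}\bigr)\ \text{ if }y\in S .
$$
No two of these points are adjacent, and none is in or adjacent to $S\times\{0\}$.

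Every outer neighbor of $S\times\{0\}$ is adjacent to $Y_S$. This is clear for $(y,0)$ with $y\notin S$, and for $(y,(-1)^{|y|_1})$ with $y\in S$. The site $(y,-(-1)^{|y|_1})$ with $y\in S$ is adjacent to the point of $Y_S$ that belongs to $y+e_{d-1}\notin S$.

Let $W=\{(w_0,0)\}$, and let $\cA$ be the event that this site is in $\xi$. Let $\cO^\pm$ be the event that $\xi\sm W$ equals $Y_S$ in a sufficiently large box. It has positive probability, and it forces all outer neighbors of $S\times\{0\}$ to be vacant. Given the Bernoulli field outside $S\times\{0\}$, the only further information in $\xi\sm W$ is that no vertex of $S$ except $w_0$ is isolated. Hence $f=f(G_L^\pm)$ on $\cO^\pm$. For large $L$, the two events prescribe the same configuration in $B_R\sm W$. Now apply Proposition~\ref{prop_graph} and Lemma~\ref{lem_crit}.
\end{proof}

\subsection{Proof of Theorems~\ref{thm_matern} and~\ref{thm_noniso}: Thinned Poisson processes}

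\subsubsection{Scaffolds}

We say that $y$ {\em covers} $x$ if $|x-y|<1$. Write $\R^d=\R^k\times\R^m$, and call the norm of the second component the {\em height}. Let $P=0.9\,\Z^k\times\{0\}$. A {\em scaffold} is a set $Y\subset\R^d$, consisting of finitely many orbits of a sublattice of $P$ of rank $k$, with three properties.
\begin{itemize}
\item[(S1)] Each $y\in Y$ has distance at least $1$ from every $g\in P$, with equality for at most one $g$. In that case $y$ is a {\em guard} of $g$.
\item[(S2)] For every $g\in P$ and $x\neq0$ there is a guard $y$ of $g$ with $(y-g)\cdot x>0$.
\item[(S3)] Every $x\notin P$ of height at most $1$ is covered by $Y$.
\end{itemize}

\begin{lem}\label{lem_scaffold}
(i) A scaffold exists whenever $d>k$.
(ii) For every $k$ and all sufficiently large $d$, there is a scaffold whose points have mutual distances greater than $1$.
\end{lem}

\begin{proof}
(i) Give each $g\in P$ the guards $g+(0.1\,e,\sqrt{0.99}\,e')$, where $e$ and $e'$ run through the signed coordinate vectors of $\R^k$ and $\R^m$. Then (S2) holds, so the guards cover a punctured neighborhood of $g$. Any other point $x=(b,tn)\notin P$, with $|n|=1$ and $0\le t\le1$, is covered by a point $(b,hn)$ at distance greater than $1$ from $P$. Indeed, take $h=1+t/2$ if $t>0$, and $h$ slightly less than $1$ if $t=0$. By compactness, finitely many such points per period suffice.

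\medskip\noindent
(ii) Put $\rho=1/(40\sqrt k)$ and $t_*=\rho^2/32$. Choose a cubic grid $A\supset0.9\,\Z^k$ in $\R^k$ with covering radius $\eta$, where $\eta^2<t_*/2$. All sets below are periodic under $3.6\,\Z^k$. The number of grid points per period does not depend on $m$, and we let $m\to\infty$.

{\em Low points.} We first place the points
\begin{align*}
&g+(0.1\,e,\sqrt{0.99}\,n)&&\text{for $g\in P$ and signed coordinate vectors $e$ of $\R^k$},\\
&(a,(1-2t_*)n)&&\text{for $a\in A$ at distance at least $\rho/2$ from $0.9\,\Z^k$}.
\end{align*}
The unit vectors $n$ used within one period are chosen mutually orthogonal. These points have heights in $[0.99,1]$ and mutual distances greater than $1$. They satisfy (S1), because $\rho^2/4+(1-2t_*)^2>1$.

{\em Two random layers.} Let $\sigma(c)$ be the normalized measure of the cap $\{n\in S^{m-1}:n_1\ge c\}$. For fixed $c\in(0,1)$ we have $\sigma(c)=(1-c^2)^{m/2}e^{o(m)}$. Put
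$$
H_1=1,\quad M_1=\lceil1/\sigma(0.49)\rceil,\qquad H_2=1.2,\quad M_2=\lceil1/\sigma(0.63)\rceil .
$$
First for $\ell=1$ and then for $\ell=2$, we make $M_\ell$ proposals $(a,H_\ell n')$ for each $a\in A$ in one period, with independent uniform directions $n'$. A proposal is placed, with its periodic copies, if it has distance greater than $1$ from all points placed before. Property (S1) is preserved.

Fix $a\in A$ and a unit vector $n$. Let $\mathcal C_1=\{n':n\cdot n'\ge0.485\}$ and $\mathcal C_2=\{n':n\cdot n'\ge0.61\}$. We claim that each of the following holds with probability at least $1-\exp(-e^{cm})$.
\begin{itemize}
\item[(a)] Some point $(a,n')$ with $n'\in\mathcal C_1$ is placed.
\item[(b)] Some point $(a,1.2\,n')$ with $n'\in\mathcal C_2$ is placed, or some point within distance $1/2$ of $(a,n)$ is placed.
\end{itemize}
Say that $y$ {\em blocks} the direction $n'$ in layer $\ell$ if $|y-(a,H_\ell n')|\le1$. A point of height in $[0.99,1]$ blocks measure at most $\sigma(0.495)$ in layer~1, and at most $\sigma(0.59)$ in layer~2. A point of height $1.2$ blocks measure at most $\sigma(0.65)$ in layer~2.

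So a single point blocks only an exponentially small fraction of $\mathcal C_\ell$, except possibly when $\ell=2$ and the point is $y=(a'',hn'')$ with $h\in[0.99,1]$. We show that the same is true in this case if $|y-(a,n)|>1/2$. Put $s=h\,n\cdot n''$ and $D=|a-a''|^2+h^2$. Then $D\ge0.98$ and $D>2s-3/4$. Apart from an exponentially small fraction of $\mathcal C_2$, we have $n'\cdot n\le0.611$, and the part of $n'$ orthogonal to $n$ has inner product at most $0.001$ with $n''$. For such $n'$,
$$
|y-(a,1.2\,n')|^2\ge D+1.435-1.464\,s>1.1 .
$$
For the last inequality use $D>2s-3/4$ if $s\ge0.8$, and $D\ge0.98$ otherwise.

Now add up the fractions of $\mathcal C_\ell$ blocked by the low points and by all proposals of layers up to $\ell$, whether placed or not. For $\ell=2$, omit the low points and first-layer proposals within distance $1/2$ of $(a,n)$. The summands are independent and exponentially small. By rotational symmetry, their total mean is at most
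$$
e^{-cm}+C\bigl(M_1\sigma(0.495)+M_2\sigma(0.65)\bigr),
$$
which is exponentially small too. By Chernoff's bound, the sum exceeds $1/2$ with probability at most $\exp(-e^{cm})$. As long as at most half of $\mathcal C_\ell$ is blocked by placed points, each new proposal above $a$ lies in $\mathcal C_\ell$ and is placed with conditional probability at least half the measure of $\mathcal C_\ell$. Since $M_\ell$ times this measure is exponentially large, the claim follows.

Take a union bound over $a$ in one period and over a $0.005$-net of $C^m$ directions. For large $m$ we obtain a realization $Y$ such that, for all $a\in A$ and all unit vectors $n$:
\begin{itemize}
\item[(a$'$)] $Y$ contains a point $(a,n')$ with $n\cdot n'\ge0.48$;
\item[(b$'$)] $Y$ contains a point $(a,1.2\,n')$ with $n\cdot n'\ge0.605$, or a point within distance $0.505$ of $(a,n)$.
\end{itemize}

{\em Verification.} For (S2), use (a$'$) above $g$ if $x$ has positive height, and a low guard otherwise. For (S3), let $x=(b,tn)\notin P$ with $0\le t\le1$, and choose $a\in A$ within distance $\eta$ of $b$.
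\begin{itemize}
\item If $t\ge0.9$, use (b$'$). In the first alternative the squared distance is at most $\eta^2+t^2+1.44-1.452\,t<1$. In the second the distance is at most $0.605+\eta$.
\item If $t_*\le t\le0.9$, use (a$'$). The squared distance is at most $\eta^2+t^2+1-0.96\,t<1$.
\item If $t<t_*$ and $b$ has distance at least $\rho$ from $0.9\,\Z^k$, use the low point above $a$. The squared distance is at most $\eta^2+(1-t_*)^2<1$.
\item Otherwise $x=g+(b',tn)$ with $g\in P$, $|b'|<\rho$ and $t<t_*$. If $t>2|b'|^2$, then the point above $g$ given by (a$'$) covers $x$. If $t\le2|b'|^2$, take the low guard with $e\cdot b'\ge|b'|/\sqrt k$. Its squared distance from $x$ is at most $1+6|b'|^2-0.2|b'|/\sqrt k<1$.\qedhere
\end{itemize}
\end{proof}

\subsubsection{Opening pockets}

By moving guards we can now uncover small regions around any chosen points of $P$.

\begin{lem}\label{lem_pocket}
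Let $Y$ be a scaffold. There are $\eta\in(0,0.01)$ and $v_0>0$ such that, for every $v\in(0,v_0]$ and $S\subset\Z^k$, a small displacement of the guards gives a set $Y_S$ with the following properties.

Within distance $1+\eta$ of $P$, the set not covered by $Y_S$ is a union of {\em pockets} of volume $v$, one for each $u\in S$. The pocket of $u$ lies in $B(g,\eta/2)$, where $g=(0.9u,0)$, and contains a ball around $g$. The displacement of the guards of $g$ depends only on $u$, on $v$ and on whether $u\in S$. If the points of $Y$ have mutual distances greater than $1$, then so do those of $Y_S$.
\end{lem}
\begin{proof}
By periodicity and compactness, choose $c>0$ and then $\eta\ll c$ such that three things hold. First, (S3) extends to all $x\notin P$ within distance $1+\eta$ of $P$. Second, points of $Y$ that are not guards of $g$ have distance more than $1+3\eta$ from $g$. Third, for each $x$ some guard $y$ of $g$ has $(y-g)\cdot(x-g)\ge c|x-g|$.

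Replace each guard $y$ of $g$ by $g+(1+\eps_g)(y-g)$. For small $|\eps_g|$, the covering outside the balls $B(g,\eta/2)$ and the strict separation are preserved. If $\eps_g<0$, then the closed ball of radius $\eta$ around $g$ is covered. If $\eps_g>0$, then its uncovered part contains $B(g,\eps_g)$ and lies in $B(g,C\eps_g)$, and its volume is continuous in $\eps_g$. Choose $\eps_g>0$ so that this volume is $v$ when $u\in S$, and a fixed small $\eps_g<0$ otherwise.
\end{proof}

If $u,u'\in S$ are equal or adjacent in $\Z^k$, then any two points of their pockets are neighbors. Otherwise no two are, since $0.9\sqrt2>1.02$. So the pockets realize the subgraph of $\Z^k$ induced by $S$.

For finite $S$, this description survives if the points of $Y_S$ are moved by at most a small $\varrho$. The pocket volumes then tend to $v$ as $\varrho\to0$. Let $K$ be the union of the balls $B((0.9u,0),\eta)$, $u\in S$. Every point outside the pockets and within distance $1$ of $K$ is covered.

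\begin{proof}[Proof of Theorem~\ref{thm_matern}]
Let $p=1-1/e$ and $r=1/e$. These are the probabilities that a Poisson variable of mean $1$ is positive, and that it equals $1$. Fix $n$ satisfying~\eqref{eq_cond}, put $k=2n+2$, and take the scaffold of Lemma~\ref{lem_scaffold}(ii). For $z\ge1/v_0$, apply Lemma~\ref{lem_pocket} with $v=1/z$ and $S=G_L^\pm$. Let $W=B((0.9w_0,0),\eta/2)$ and $\cA=\{\xi\cap W\ne\emptyset\}$.

Given $R$, take $L$ so large that the two sets $Y_S$ agree in $B_{R+1}$. Take $R'>R$ so large that $B_{R'}$ contains all points within distance $3$ of $K$. We may assume that no point of $Y_S$ has norm $R$ or $R'$. Let $\cO^\pm$ be the event that $(\xi\sm W)\cap B_{R'}$ consists of exactly one point in each ball $B(y,\varrho)$, $y\in Y_S\cap B_{R'}$. This event has positive probability, and on it the law of these points is equivalent to Lebesgue measure on the product of the balls. Indeed, it is absolutely continuous because $\xi\subset\Phi$, and it has a positive density because $\Phi\cap B_{R'+1}$ may consist of these points alone. This gives the second condition of Lemma~\ref{lem_crit}.

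On $\cO^\pm$, no other point of $\Phi$ is covered by these points, because they are isolated. Thus all points of $\Phi$ in $K$ lie in pockets, and have no neighbors outside the pockets. Given $\Phi\sm K$ and $\xi\sm W$, the points in the pockets form a Poisson process conditioned to have no isolated point outside $W$. Call a pocket vacant, single or multiple according to its number of points. We obtain the model of Proposition~\ref{prop_graph}, with parameters that converge to $(p,r)$ as $\varrho\to0$. As the graph is finite, for small $\varrho$ we have $f\ge rq/6$ on $\cO^+$ and $f\le rq/50$ on $\cO^-$. Lemma~\ref{lem_crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_noniso}]
Take $k=2$ and the scaffold of Lemma~\ref{lem_scaffold}(i). Consider the hard-core lattice gas with activity $\lambda$ on $S_L=\{u\in\Z^2:|u|_1\le L\}$, and let $\pi_L$ be the probability that the origin is occupied. By Dobrushin's Peierls argument~\cite{Do}, there is a $\lambda$ such that $\pi_L\ge0.9$ for all even $L$ and $\pi_L\le0.1$ for all odd $L$.

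For $z\ge\lambda/v_0$, apply Lemma~\ref{lem_pocket} with $v=\lambda/z$ and $S=S_L$ or $S_{L+1}$. Let $W$ be a ball around $0$ in the interior of the pocket of the origin, and $\cA=\{\xi\cap W\neq\emptyset\}$. Define $\cO^\pm$ as in the previous proof, but with exactly two points in each ball $B(y,\varrho)$. The second condition of Lemma~\ref{lem_crit} holds as before.

On $\cO^\pm$, any further point of $\Phi$ in $B_{R'}\sm W$ is isolated, and so it is not covered by the prescribed points. Given $\Phi\sm K$ and $\xi\sm W$, the points in the pockets form a Poisson process conditioned on all its points outside $W$ being isolated. If $\cA$ fails, they form a hard-core configuration on $S$, with weight $\lambda$ for each occupied pocket. If $\cA$ occurs, then $W$ contains at least two points, and the rest of its pocket and the adjacent pockets are empty. Hence, for $S=S_L$ and $\varrho\to0$,
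$$
\frac f{1-f}\longrightarrow\frac{e^{z|W|}-1-z|W|}{\lambda}\;\pi_L .
$$
The prefactor is positive and does not depend on $L$. Lemma~\ref{lem_crit} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_rsa}: Random sequential adsorption}

\subsubsection{The hidden arrival times}

Mark each accepted point $y$ by its arrival time $t_y$, and put
$$
\tau(x)=T\wedge\min\{t_y: y\text{ covers }x\}.
$$
A marked hard-core configuration is the outcome of RSA exactly if its points are proposed and no other proposal $(x,t)$ has $t<\tau(x)$. On a torus, it therefore has density $\exp(-\int\tau(x)\dd x)$ with respect to $\sum_n\frac1{n!}\prod_{i\le n}\mathrm dy_i\dd t_i$. This is the likelihood of Huber and Wolpert~\cite{HW}.

As the torus grows, the process on it can be coupled to agree with the infinite process on a given bounded set, with probability tending to one. For $T<\infty$, the fate of a proposal depends only on the chains of neighbors with decreasing times that start from it, and these are almost surely finite in number. For $T=\infty$, note in addition that a bounded set is covered up to a null set after an almost surely finite time. Consequently the marked process on $\R^d$ has conditional densities proportional to $\exp(-\int\tau)$ in bounded regions, the integral being taken over the affected points $x$.

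\subsubsection{An almost touching lattice}

Let $s=1+\eps$ with $\eps$ small. Constants in this subsection do not depend on $\eps$, $T$ or $L$. Put a particle at $su$ for each site $u\in\Z^d$, and let $A(x)$ be the set of sites whose particles cover $x$. This set is nonempty, because $s\sqrt d/2<1$. It is connected in $\Z^d$, because a step towards a site nearest to $x$ does not increase the distance. For a finite set $A$ of sites, let $a_A$ be the volume of $\{x:A(x)=A\}$, and $t_A=\min_{u\in A}t_u$.

The {\em hole} of $u$ is the set $\{x:A(x)=\{u\}\}$. The hole of $0$ is given by $|x|<1$ and $2s|x|_\infty\le|x|^2+s^2-1$. We will use twice that, since $2/\sqrt d>1$,
\begin{equation}\label{eq_hole}
|x|<1\ \text{ and }\ 2|x|_\infty\le|x|^2+O(\eps)\qquad\text{imply}\qquad|x|=O(\eps).
\end{equation}
So the hole is asymptotically the cube $[-\eps,\eps]^d$, and its volume is $v=(2\eps)^d(1+o(1))$. We assume throughout that $vT\ge1$.

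To select a phase, let $L\ge10$ and $D=\{u:|u|_1\le L\}$. Keep the particles of $D$ at $su$. Put the {\em outer} particles, those with $L<|u|_1\le L+10$, at $(s+c_0/L)u$, where $c_0=1/25$. Call the resulting set $Y_L$. The outer particles are displaced by at most $2c_0$, and outwards in each coordinate. Hence all mutual distances exceed $1$, and $Y_L$ covers every point within distance $2$ of a particle of $D$. We keep the notation $A(x)$ and $a_A$ for the undisplaced lattice. There is a constant $a>0$ such that $Y_L$ has the following properties.

\begin{itemize}
\item[(G1)] For each edge $uw$ in $D$, the set covered by exactly $u$ and $w$ has volume at least $a$. For $|u|_1<L$, the hole of $u$ is covered by $u$ only.
\item[(G2)] For $|u|_1=L$, the set covered by $u$ only has volume at least $a$.
\item[(G3)] If $A(x)\subset\{u:|u|_1\le L-2\}$, then no outer particle covers $x$.
\end{itemize}

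For (G1), all other particles have distance at least $\sqrt5/2-2c_0>1$ from the midpoint of the edge. The hole of $u$ is far from all outer particles when $|u|_1<L$.

For (G2), we may assume $u_1\ge L/3$. Consider $x=su+(c_0/6)e_1$. The outer neighbors of $u$ are displaced by at least $c_0/3$ in direction $e_1$. So all particles other than $u$ have distance at least $(1+c_0^2/36)^{1/2}$ from $x$.

For (G3), let $u\in A(x)$ and suppose that the outer particle $w$ covers $x$. Since $\sqrt5-2c_0>2$, this requires $d=3$, $|u|_1=L-2$ and $w=u+(\sigma_1,\sigma_2,\sigma_3)$ with three outward steps $\sigma_i=\pm1$. As $u+\sigma_ie_i\notin A(x)$, we have $\sigma_i(x_i-su_i)<s/2$ for all $i$. So the displacement moves $w$ away from $x$, and $w\in A(x)$, a contradiction.

Let $N$ be the set covered by the particles of $D$. Fix the times of the outer particles arbitrarily. Then $t=(t_u)_{u\in D}$ has density proportional to $e^{-H(t)}$, where $H=\int_N\tau$. We write $\mu$ for this law. The function $H$ is nondecreasing in each $t_u$. By (G1) and (G2), its slope in $t_u$ is at least $v$, and it is at least $a$ as long as $t_u<t_w$ for some neighbor $w\in D$. Conditioning on the other times, we get for all sites $u$ and edges $uw$ in $D$, and all $x\ge0$,
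\begin{equation}\label{eq_tails}
\mu(vt_u>x)\le e^{-x},\qquad\mu(t_u\wedge t_w>x)\le2e^{-ax}.
\end{equation}

\subsubsection{A Peierls argument for the late particles}

Call $u$ {\em late} if $|u|_1<L$ and $t_u>t_w$ for all neighbors $w$ of $u$. No two late sites are adjacent. Call a site {\em wrong} if $|u|_1$ has the parity of $L$.

\begin{lem}\label{lem_late}
As $\eps\to0$, the $\mu$-probability that a given wrong site is late tends to $0$. The convergence is uniform in the site, in $L$, in $T\ge1/v$ and in the outer times.
\end{lem}
\begin{proof}
We adapt the shift argument for the hard-core lattice gas~\cite{Do}. Suppose that the wrong site $u_*$ is late. Take the wrong late sites together with their neighbors, and let $\Omega$ be the component of $u_*$ in this set, with its finite complementary components filled in. Then $\Omega\subset\{|u|_1\le L-1\}$. Every boundary edge of $\Omega$ joins a neighbor of a wrong late site, inside, to a wrong site that is not late, outside.

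Fix $\Omega$, with $\ell$ boundary edges, and let $\partial$ be the set of their ends. The inner ends all have the same parity, and no site of $\partial$ is late. Put $\In=\Omega\sm\partial$ and $\Out=D\sm(\Omega\cup\partial)$, and define
$$
H_\In=\sum_{A\subset\In}a_At_A,\qquad
H_\Out=\int_{\{x\in N:\,A(x)\cap(\Omega\cup\partial)=\emptyset\}}\tau(x)\dd x .
$$
These depend only on the times in $\In$ and in $\Out$, respectively. Let $Z_\In$ and $Z_\Out$ be the corresponding integrals of $e^{-H_\In}$ and $e^{-H_\Out}$.

By (G1) and (G2), each $u\in\partial$ has a region of volume at least $a$ that it covers and on which $\tau=t_u$. Ties have probability zero, so these regions are disjoint. Since $\In\subset\{|u|_1\le L-2\}$, (G3) gives
$$
H\ge H_\In+H_\Out+a\sum_{u\in\partial}t_u .
$$
So the configurations that give rise to $\Omega$ have total weight at most $a^{-|\partial|}Z_\In Z_\Out$.

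For a lower bound on the partition function $Z$, choose a unit lattice vector $e$ such that $F=\{u\in\Omega:u-e\notin\Omega\}$ has at least $\ell/(2d)$ elements. Put $\In'=\In+e\subset\Omega$. A site $u\in F$ is neither in nor adjacent to $\In'$, since otherwise $u-e$ would be in or adjacent to $\In$, and hence in $\Omega$. Nor is it adjacent to another site of $F$, by parity. Let
$$
Q=(\Omega\cup\partial)\sm(\In'\cup F),
$$
so that $|Q|\le|\partial|$, and restrict the times in $Q$ to $[0,1]$. Suppose that the connected set $A(x)$ meets $\Omega\cup\partial$. Then it meets $Q$, or is contained in $\In'$, or is a single site of $F$. Therefore
$$
H\le\sum_{A\subset\In'}a_At_A+H_\Out+v\sum_{u\in F}t_u+C|\partial| .
$$
The coefficients $a_A$ are translation invariant, and $\int_0^Te^{-vt}\dd t\ge1/(2v)$. Hence $Z\ge Z_\In Z_\Out\,e^{-C|\partial|}(2v)^{-|F|}$. It follows that $\Omega$ has probability at most $C^\ell(2v)^{\ell/(2d)}$. Summing over $\Omega$ proves the lemma.
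\end{proof}

\subsubsection{The position of one particle reveals the phase}

Let $W=[-\eps/4,\eps/4]^d$. Let $H_y$ be the energy, still integrated over $N$, when the particle at the origin is moved to $y=\eps\eta\in W$. Put
$$
\psi(\eta)=\prod_{i=1}^d\frac1{1-\eta_i^2/4}.
$$

\begin{lem}\label{lem_move}
As $\eps\to0$ and $vT\to\infty$, the expectation $\mu(e^{-(H_y-H)})$ converges to $1$ for odd $L$, and to $\psi(\eta)$ for even $L$. The convergence is uniform in $\eta$, in $L$ and in the outer times.
\end{lem}
\begin{proof}
Let $M$ be the maximum of $t_u\wedge t_w$ over the edges within distance $4$ of the origin. By~\eqref{eq_tails} it has uniformly exponential tails. With $e$ running over the $2d$ neighbors of the origin, we first show that
\begin{equation}\label{eq_expand}
H_y-H=-\sum_e\Bigl(\frac{\eta\cdot e}2+o(1)\Bigr)\,vt_e+O(\eps M),
\end{equation}
where the error constants are deterministic. Let $\tau'$ be defined without the particle at the origin. Then
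$$
H_y-H=-\int\bigl(\mathbf 1_{B(y,1)}-\mathbf 1_{B(0,1)}\bigr)(\tau'-t_0)_+ .
$$
The symmetric difference of the two balls has volume $O(\eps)$. Let $x$ be a point in it, and let $e$ be the direction of its largest coordinate. Then $|x-se|^2\le2-2/\sqrt d+O(\eps)<1$, so $e$ covers $x$. If one of the sites $e+e'$ with $e'\perp e$ also covers $x$, then $\tau'(x)\le M$.

Otherwise write $x=se+x'$. We have $2|x'\cdot e'|\le|x'|^2+O(\eps)$ for all unit lattice vectors $e'\perp e$. The same bound holds for $e'=e$, because $|x|=1+O(\eps)$. By~\eqref{eq_hole}, $x'=O(\eps)$, and so $\tau'(x)=t_e$. In the variable $x'/\eps$, and up to $o(1)$, this region has transversal coordinates in $[-1,1]$, and its coordinate along $e$ lies between $-1$ and $-1+\eta\cdot e$. Its signed volume is thus $v(\eta\cdot e/2+o(1))$. Since $(t_e-t_0)_+=t_e+O(M)$, we obtain~\eqref{eq_expand}.

The positive coefficients $\eta\cdot e/2$ add up to at most $3/8$. By~\eqref{eq_tails} and H\"older's inequality, $e^{-(H_y-H)}$ is bounded in $L^2(\mu)$. So it suffices to find the limit law of the variables $vt_e$.

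If $L$ is odd, then the sites $e$ are wrong. By Lemma~\ref{lem_late}, with probability tending to one none of them is late, and then $t_e\le M$. Thus $vt_e\to0$ in probability.

If $L$ is even, then the neighbors of the sites $e$ are wrong. By the same argument, the maximum $t^*$ of their times is tight. Condition on all times other than the $t_e$. On the balls of the sites $e$, outside their holes, we have $\tau\le t^*$. So the conditional density of $(t_e)$ is proportional to $e^{-v\sum_et_e-G}$, where $0\le G\le Ct^*$ and $G$ is constant on the set where all $t_e$ exceed $t^*$. This law is within total variation distance $Cvt^*e^{Ct^*}$ of a product of exponential laws of rate $v$, truncated at $T$. Hence the $vt_e$ converge to independent standard exponential variables, and the expectation converges to $\prod_e(1-\eta\cdot e/2)^{-1}=\psi(\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_rsa}]
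Let $\cA$ be the event that $\xi$ has a point in $W'=[-\eps/8,\eps/8]^d$. Let $\cO_L$ be the event that $\xi$ has a point in each ball $B(y,\varrho)$, $y\in Y_L\sm\{0\}$, and no point in $B_{1/2}\sm W$. For small $\varrho$, the hard core then excludes all other points outside $W$ within distance $2$ of $sD$. The event has positive probability, and on it the positions have a law equivalent to Lebesgue measure on the product of the balls. Indeed, these points and one point of $W$ may be the first proposals in a large region. For large $L$, the events $\cO_L$ and $\cO_{L+1}$ therefore satisfy the second condition of Lemma~\ref{lem_crit}, for any $R$ that is not the norm of a point of $s\Z^d$.

Condition on $\xi\sm W$ and on the times of all particles other than those of $D$. The window contains at most one point. Let $Z_y$ be the integral of $e^{-H_y}$ over the times, and $Z_\emptyset$ the corresponding weight of an empty window. The conditional probability of $\cA$ is
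\begin{equation}\label{eq_f}
\frac{\int_{W'}Z_y/Z_0\dd y}{Z_\emptyset/Z_0+\int_WZ_y/Z_0\dd y}.
\end{equation}
A particle at the origin with time $t_0$ lowers the energy by at least $v(T-t_0)$. So $Z_\emptyset/Z_0\le v/(e^{vT}-1)$, which is $o(|W|)$ as $vT\to\infty$. For $T=\infty$ we have $Z_\emptyset=0$.

Suppose first that the positions are exactly those of $Y_L$. By Lemma~\ref{lem_move}, as $\eps\to0$ and $vT\to\infty$, the ratio~\eqref{eq_f} converges to $2^{-d}$ for odd $L$. For even $L$ it converges to
$$
\frac{\int_{[-1/8,1/8]^d}\psi}{\int_{[-1/4,1/4]^d}\psi}<2^{-d}.
$$
Fix $\eps$ and $T_0$ such that, for all $T\ge T_0$, all $L$ and all outer times, \eqref{eq_f} is within a quarter of this gap of its limit.

Finally, fix $T$ and $L$, and move the particles by at most $\varrho$. The function $\tau\mathbf 1_N$ changes only on a set of volume $O_L(\varrho)$, and there by at most $\max_{u\in D}t_u$. By~\eqref{eq_tails}, the $L^2$ bound above and the Cauchy--Schwarz inequality, each $Z_y$ changes by a factor that tends to $1$ as $\varrho\to0$. This is uniform in $y$ and in the outer times. The bound on $Z_\emptyset/Z_0$ holds with the perturbed volume of the hole. So for small $\varrho$, the ratio~\eqref{eq_f} is within a third of the gap of its limit everywhere on $\cO_L$. Averaging over the times on which we conditioned gives the same bounds for $f$, and Lemma~\ref{lem_crit} applies.
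\end{proof}

\subsection{Proof of Theorem~\ref{thm_almost}: Almost Gibbsianness}

We combine monotonicity with the fact that boundary conditions cost only surface order, in the spirit of~\cite{FLR}. Let $\xi$ be the set of non-isolated occupied sites and $I$ the set of isolated ones. Let $S(\xi)$ be the set of sites that are neither in nor adjacent to $\xi$. Given $\xi$, and given $I$ outside a box $\Lambda$, the set $I\cap\Lambda$ has the hard-core law on $S(\xi)\cap\Lambda$ with activity $\lambda=p/(1-p)$ and boundary condition $I\sm\Lambda$.

\begin{lem}\label{lem_unique}
Almost surely, the hard-core model on $S(\xi)$ with activity $\lambda$ has a unique Gibbs measure.
\end{lem}
\begin{proof}
The model is monotone for the order that is increasing on even sites and decreasing on odd sites, see~\cite{BS}. Let $\nu_\Lambda^\pm$ be its maximal and minimal laws in $\Lambda$, and $\nu^\pm$ their monotone limits. These depend on $\xi$. Uniqueness is equivalent to $\nu^+$ and $\nu^-$ having the same one-site marginals.

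Let $\Lambda=\{1,\dots,2n\}^d$ and $U=\sum_{x\in I\cap\Lambda}(-1)^{|x|_1}$. Under the Bernoulli field, $U$ has mean zero, and each site changes it by a bounded amount. So for every $\delta>0$,
$$
\P(|U|>\delta n^d)\le2e^{-c\delta^2n^d}.
$$
For fixed $\xi$, a change of boundary condition changes the probability of any configuration off the inner boundary layer of $\Lambda$ by a factor at most $C^{n^{d-1}}$. That layer contributes $O(n^{d-1})$ to $U$. Hence, for large $n$,
$$
\E\,\nu_\Lambda^\pm(|U|>2\delta n^d)\le2C^{n^{d-1}}e^{-c\delta^2n^d}\longrightarrow0 .
$$
Thus $\E\,\nu_\Lambda^\pm(U)=o(n^d)$. By monotonicity,
$$
\sum_{x\in\Lambda}\E\,\bigl|\nu^+(x\in I)-\nu^-(x\in I)\bigr|\le\E\bigl[\nu_\Lambda^+(U)-\nu^-_\Lambda(U)\bigr]=o(n^d).
$$
The summands do not depend on $x$, since a translation either preserves or exchanges the roles of $\nu^+$ and $\nu^-$. So they all vanish.
\end{proof}

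\begin{proof}[Proof of Theorem~\ref{thm_almost}]
We show that every configuration $\zeta$ without isolated sites for which the model on $S(\zeta)$ has a unique Gibbs measure is good. Fix $W$ and $\cA$. Let $W^+$ be the set of sites within distance $2$ of $W$, and $S'=S(\zeta)\sm W^+$. The hard-core laws on $S'$ are those on $S(\zeta)$ conditioned on $W^+$ being empty, and this event has probability bounded below. So uniqueness holds on $S'$ as well, and expectations of local functions converge uniformly in the boundary condition.

Take a box $\Lambda\supset W^+$ whose $2$-neighborhood lies in $\Delta$. In addition to $\xi=\zeta'$ on $\Delta'\sm W$, condition on the Bernoulli field outside $\Lambda$. In $\Lambda\sm W^+$, all sites outside $S'$ are then fixed, and the occupied sites of $S'$ must be isolated. Summing over the configuration in $W^+$ shows that the conditional probability of $\cA$ is $\nu(\phi_\cA)/\nu(\phi)$. Here $\nu$ is a hard-core law on $S'\cap\Lambda$ with some boundary condition, and $\phi_\cA\le\phi$ are nonnegative local functions that depend only on $\zeta$ near $W$. The function $\phi$ is positive when $S'$ is empty near $W^+$, because the Bernoulli field may equal $\zeta$ there. So $\nu(\phi)$ is bounded below, and the ratio converges as $\Lambda\uparrow\Z^d$, uniformly in the boundary condition. Averaging over the Bernoulli field outside $\Lambda$ shows that $\zeta$ is good. Lemma~\ref{lem_unique} completes the proof.
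\end{proof}

\end{document}
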